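# The insertion time of random-walk cuckoo hashing at high load

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine asymptotically the expected insertion time of the classical random-walk algorithm for cuckoo hashing, when each key has a large number $d$ of possible cells. For $d$-ary cuckoo hashing at load $1-\varepsilon$ it is
$$\bigl(1+O(d^{-1/4})\bigr)\,\frac{d}{\varepsilon\,(d-\ln(1/\varepsilon))},$$
almost up to the load threshold. For two hash functions and large buckets of size $\ell\ge\ln(1/\varepsilon)/(1-\ln 2)$ it is $O(1/\varepsilon)$. So in both models the unmodified random walk inserts in expected time $O(1/\varepsilon)$ with lookups in time $O(\log(1/\varepsilon))$. This settles questions going back to Fotakis, Pagh, Sanders and Spirakis and to Dietzfelbinger and Weidling.

## 1. Introduction

A cuckoo hash table has $m$ buckets, each of capacity $\ell\ge1$. A key $x$ has $k\ge2$ *choices* $(x,1),\dots,(x,k)$, whose values $h(x,i)\in[m]$ are independent and uniform. Put
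$$d=k\ell,\qquad D=(k-1)\ell\ge d/2 .$$
A lookup reads at most $d$ cells. The case $\ell=1$ is *$d$-ary* cuckoo hashing [7], and the case $k=2$ is *bucketized* cuckoo hashing [5].

**Random-walk insertion.** A new key picks one of its choices uniformly at random and moves into that bucket. We call this step a *probe*. If the bucket was already full, a uniformly random one of its $\ell$ previous occupants is evicted. The evicted key probes a uniformly random one of its other $k-1$ choices. This continues until a probe finds a non-full bucket.

Start from an empty table, and let $T_n$ be the number of probes used to insert key $n+1$. Set $T_n=\infty$ if this or an earlier insertion never ends. We write the load $n/(\ell m)$ as $1-\varepsilon$.

### Previous work

The papers [7] and [5] showed that $d=O(\log(1/\varepsilon))$ suffices, with breadth-first insertion in expected time $\varepsilon^{-O(\log\log(1/\varepsilon))}$. They left the analysis of the random walk open. The conjectured insertion time was $O(1/\varepsilon)$; see [13, 14] for the history. Analysing the random walk is the first problem in Mitzenmacher's survey [16]. The following was known about it.

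* For $\ell=1$, Frieze, Melsted and Mitzenmacher [10] and Fountoulakis, Panagiotou and Steger [8] proved bounds polylogarithmic in $m$.
* Frieze and Johansson [9] proved a bound independent of $m$ when $d$ is at least of order $\varepsilon^{-1}\log(1/\varepsilon)$. Walzer [17] proved one below the peeling threshold.
* Bell and Frieze [1] proved a bound independent of $m$ for every fixed $d\ge3$ and every fixed load below the threshold. Its dependence on $d$ and $\varepsilon$ is unspecified.
* For $k=2$, Frieze and Petti [11] proved the bound $O(\varepsilon^{-2})$ when $\ell=\Omega(\varepsilon^{-2}\log(1/\varepsilon))$.

Better bounds have been obtained by changing the algorithm. The bubble-up rule of Kuszmaul and Mitzenmacher [14] takes time $O(1/\varepsilon)$ for $\ell=1$ and $d=\lceil\ln(1/\varepsilon)+\alpha\rceil$, for any fixed $\alpha>0$ and small $\varepsilon$. For $k=2$, Bell and Kuszmaul [2] prefer to evict keys whose second choice is unused. They obtain time $O(\delta^{-1}\varepsilon^{-1})$ when $\varepsilon$ is $1+\delta$ times its optimal value. Krapivin and Kuszmaul [13] obtain time $O(\log(1/\varepsilon))$ with a different table, whose hash functions are correlated.

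For the random walk itself, to my knowledge, no bound polynomial in $1/\varepsilon$ was known with $d=O(\log(1/\varepsilon))$ in either model.

### Results

Let $\mathrm{Po}(\lambda)$ denote a Poisson variable, and put
$$F(\lambda)=\mathbb E\min\{\mathrm{Po}(\lambda),\ell\},\qquad p(\lambda)=F'(\lambda)=\Pr(\mathrm{Po}(\lambda)<\ell).$$
For $0\le n<\ell m$ define
$$\lambda_n=F^{-1}(n/m),\qquad p_n=p(\lambda_n),\qquad \rho_n=\min\Bigl\{1,\frac{d-\lambda_n}{D}\Bigr\}.$$
Call $n$ *admissible* if $p_n\ge m^{-1/4}$ and $\rho_n\ge\rho_*:=\exp(-d^{1/12})$. The admissible integers form an initial segment.

With high probability no algorithm can store more than $mF(d)+o(m)$ keys, because a bucket can hold only keys that hash to it. So $\rho_n\ge0$ is asymptotically necessary.

**Theorem 1.** *There are absolute constants $d_0,C$ such that the following holds whenever $d_0\le d\le\ln^2m$. There is an event $\mathcal G$ of probability at least $1-e^{-\sqrt{\ln m}}$ such that, for every admissible $n$,*
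$$\frac{1-Cd^{-1/4}}{p_n\rho_n}\le \mathbb E[T_n\mid\mathcal G]\le\frac{1+Cd^{-1/4}}{p_n\rho_n}.$$

Some conditioning is unavoidable, since with positive probability the keys do not fit. The event $\mathcal G$ depends on the hash values and the algorithm's coins, and it is the same for all $n$. The parameter $d$ may stay fixed as $m\to\infty$. Both corollaries below assume $d_0\le d\le\ln^2m$.

**Corollary 2 ($d$-ary tables).** *Let $\ell=1$, $\varepsilon\ge m^{-1/4}$ and $d\ge\ln(1/\varepsilon)+d\exp(-d^{1/12})$. Then*
$$\mathbb E[T_n\mid\mathcal G]=\bigl(1+O(d^{-1/4})\bigr)\frac{d}{\varepsilon\,(d-\ln(1/\varepsilon))}.$$

Thus the time is $O(1/\varepsilon)$ exactly when $d\ge(1+\Omega(1))\ln(1/\varepsilon)$. For $d=\ln(1/\varepsilon)+\Theta(1)$ it is $\Theta(\varepsilon^{-1}\log(1/\varepsilon))$, so there the random walk is provably slower than bubble-up.

**Corollary 3 (bucketized tables).** *Let $k=2$ and $\varepsilon_*=1-F(2\ell)/\ell$. If $\varepsilon=(1+\delta)\varepsilon_*\ge m^{-1/4}$ and $\delta\ge\exp(-\ell^{1/12})$, then*
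$$\Omega\Bigl(\frac1{\varepsilon\ell}\Bigr)\le\mathbb E[T_n\mid\mathcal G]\le O\Bigl(\frac{1+\delta^{-1}}{\varepsilon}\Bigr).$$
*In particular, the time is $O(1/\varepsilon)$ if $\varepsilon\ge m^{-1/4}$ and $\ell\ge\ln(1/\varepsilon)/(1-\ln2)$.*

The constant $d_0$ is large, so these results say nothing about cases such as $d=3$. We do not treat deletions.

### Method

Assigning $k$ random buckets to each key is essentially the uniform random intersection model, with buckets as colours. We start from Blackburn and Gerke's proof of its connectivity threshold [4]. They show that sets of nodes receive many colours. They then condition only on events determined by the colours already exposed, so that all other colours stay independent.

We apply this principle to the hash values exposed by the algorithm. We condition only on their being consistent with *some* expanding hash array. Each newly exposed value then remains exactly uniform and restarts the walk. Expansion of the *colour graph*, another device of [4], shows that restarts occur every $1/\rho_n$ probes on average. About $1/p_n$ restarts are needed.

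Several other ideas are borrowed. Viewing first-time probes as a coupon collector process is from [14]. The shortest-path count in Lemma 8 follows [8, 10], and its use as a fallback follows [1]. Down-weighting vertices of high degree is in the spirit of [6, 15], and the passage from cuts to quadratic forms is in the spirit of [3].

### Conventions

We assume $d_0\le d\le\ln^2m$ with $d_0$ sufficiently large. The letter $c$ denotes positive absolute constants, and all implied constants are absolute. The term $o(1)$ tends to zero as $d\to\infty$, uniformly in everything else.

The letter $\nu$ denotes a *negligible* quantity, meaning one in $[0,\exp(-cd^{1/4})]$. Its value may change between occurrences. The quantities $m^{-c}$, $\sqrt\nu$, $d^{O(1)}\nu$ and $\nu/\rho_*$ are all negligible, and $d/\rho_*=m^{o(1)}$.

The *density* of $S\subseteq[m]$ is $|S|/m$. A set is negligible if its density is. For real functions on $[m]$ write
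$$\langle f,g\rangle=\frac1m\sum_yf(y)g(y),\qquad\|f\|^2=\langle f,f\rangle,\qquad\bar f=\langle f,1\rangle .$$

## 2. Good hash arrays

Consider the hash array of all $N=\ell m$ potential keys. Let $H$ be the bipartite multigraph on keys and buckets with one edge $x\,h(x,i)$ for each choice $(x,i)$. The normalized colour graph is the symmetric matrix
$$W(y,z)=\frac{\#\{(x,i,j):i\ne j,\ h(x,i)=y,\ h(x,j)=z\}}{d(k-1)} .$$
Its row sums are $\deg(y)/d$. Write $W(S,S')$ for the sum of its entries over $S\times S'$.

Put $\gamma=10^{-3}$ and
$$\psi(y)=\min\Bigl\{1,\frac{(1+\gamma)d}{\deg(y)}\Bigr\},\qquad\omega(y,z)=\frac1{(1+\gamma)\psi(y)\psi(z)},$$
with $\psi(y)=1$ if $\deg(y)=0$. A path $y_0x_1y_1\cdots x_jy_j$ of $H$ between buckets has *length* $j$ and *weight* $\prod_{i=1}^j\omega(y_{i-1},y_i)$. The same definitions apply to cycles, where $y_j=y_0$. Two parallel edges form a cycle of length 1. Paths and cycles are counted with their edges, starting bucket and direction.

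Let $\Delta=\ln^3m$ and $r=\lfloor\ln m/(10\ln d)\rfloor$. Let $Z$ be the set of buckets on cycles of length at most $2r$. Call the array *good* if it has the following properties.

* **(G1)** Every bucket has degree at most $\Delta$, and $|Z|\le\sqrt m$.
* **(G2)** Every set of $v$ vertices of $H$, with $1\le v\le m/d^4$, spans fewer than $3v/2$ edges.
* **(G3)** For all $S,S'\subseteq[m]$, we have $W(S,S')\le(1+\gamma)|S||S'|/m+\gamma^2(|S|+|S'|)$.
* **(G4)** Every cycle of length greater than $2r$ has weight at most 1. The sum of $(\text{weight})^4$ over all paths of weight greater than 1 is at most $m\exp(-d^{1/4})$.

**Lemma 4.** *A random array is good with probability $1-O(e^{-2\sqrt{\ln m}})$.*

*Proof.* **(G1).** Each degree is $\mathrm{Bin}(dm,1/m)$, so it exceeds $\Delta$ with probability at most $m^{-2}$. The expected number of cycles of length $j$ is at most $m^j(Nk^2)^jm^{-2j}\le d^{2j}$. Similarly, the expected number of paths of length $j$ is at most $md^{2j}$. Hence $\mathbb E|Z|\le2d^{4r}\le2m^{0.4}$, and Markov's inequality applies.

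**(G2).** The keys in a fixed set of $v$ vertices have at most $kv$ choices. Each lands in the set with probability at most $v/m$. So the failure probability is at most
$$\sum_{v\le m/d^4}\Bigl(\frac{2e\ell m}{v}\Bigr)^v\Bigl(\frac{2kv}{m}\Bigr)^{3v/2}\le\sum_{v\le m/d^4}\bigl(16d^{3/2}\sqrt{v/m}\bigr)^v=O(d^{3/2}m^{-1/2}).$$

**(G3).** We use Hoeffding's averaging argument [12]. Let $S,S'$ have densities $\sigma,\tau$, and put $u=\sigma+\tau>0$ and $X=W(S,S')/m$.

Fix $\lfloor k/2\rfloor$ disjoint ordered pairs of indices. Over all keys $x$ and these pairs $(i,j)$, count the occurrences of $h(x,i)\in S,\ h(x,j)\in S'$. The count is $\mathrm{Bin}(N',\sigma\tau)$, where $N'=N\lfloor k/2\rfloor\ge dm/3$. Its average over all such systems of pairs is $N'X$. By Jensen's and Markov's inequalities, for every $\xi>0$,
$$\Pr\bigl(X>(1+\gamma)\sigma\tau+\gamma^2u\bigr)\le\exp\Bigl(-N'\bigl[\xi\gamma^2u+\sigma\tau\bigl((1+\gamma)\xi-e^\xi+1\bigr)\bigr]\Bigr).$$

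If $u$ is below a sufficiently small absolute constant, take $\xi=\frac12\ln(1/u)$. Then $\sigma\tau e^\xi\le u^{3/2}\le\xi\gamma^2u/2$. Otherwise take $\xi=\ln(1+\gamma)$, which makes the coefficient of $\sigma\tau$ nonnegative. With $v=um$, the probability is at most $(2em/v)^{-cdv}$ in both cases. There are at most $(2em/v)^v$ pairs with $|S|+|S'|=v$. The union bound over $1\le v\le2m$ gives at most $1/m$.

**(G4).** Put $s=\sqrt d$ and $\beta=2s/((1+\gamma)d)$. Since $a\le e^{a-1}$,
$$\psi(y)^{-2s}\le1+\exp(\beta\deg(y)-2s).$$
Condition on the presence of a given path or cycle of length $j\ge1$. For any set $S$ of its buckets,
$$\mathbb E\exp\Bigl(\beta\sum_{y\in S}\deg(y)\Bigr)\le\exp\bigl(|S|(2\beta+d(e^\beta-1))\bigr)\le e^{2s|S|},$$
because $d(e^\beta-1)=2s/(1+\gamma)+O(1)$. Expanding the product over its buckets, we see that the conditional mean of $(\text{weight})^s$ is at most $2^{j+1}(1+\gamma)^{-sj}$.

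So the expected sum of $(\text{weight})^s$ is at most $e^{-csj}$ over cycles of length $j$, and at most $me^{-csj}$ over paths of length $j$. The assertion about cycles therefore fails with probability at most $\sum_{j>2r}e^{-csj}\le1/m$.

For weights above 1 we have $(\text{weight})^4\le(\text{weight})^s$. Let $j_0=\lceil\sqrt{\ln m}\rceil$. By Markov's inequality, paths longer than $j_0$ contribute at most $\frac12m\exp(-d^{1/4})$ to the sum in (G4), except with probability $e^{-2j_0}$.

Let $X'$ be the contribution of the paths of length at most $j_0$ whose buckets all have degree at most $\Delta$. Each such path has weight at most $\Delta^{2j_0}=m^{o(1)}$. At most $(j_0+1)^2(\Delta k)^{j_0}=m^{o(1)}$ of them contain a given bucket. Changing one hash value from $y$ to $y'$ affects only paths containing $y$ or $y'$, so it changes $X'$ by at most $m^{o(1)}$. The bounded differences inequality gives $X'\le me^{-cs}+m^{2/3}$ with probability at least $1-1/m$. Together with (G1), this proves (G4). ∎

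## 3. Fresh probes

A probe is *fresh* if its choice has never been probed before, and *stale* otherwise. We reveal each hash value at its fresh probe. Given the history up to the selection of that choice, the value is uniform.

So the buckets $Y_1,Y_2,\dots$ of the fresh probes are independent and uniform. If the fresh probes cease, we continue the sequence with independent uniform values. Put $b_t(y)=\#\{i\le t:Y_i=y\}$.

The choice that a stored key is using is called *current*. A revealed choice that is not current points to a bucket from which its key was evicted. That bucket is full and stays full. Consequently only a fresh probe can end an insertion, and after $t$ fresh probes bucket $y$ holds $\min\{b_t(y),\ell\}$ keys.

Call a time $t\le dm$ *typical* if
$$\Bigl|\sum_y\min\{b_t(y),\ell\}-mF(t/m)\Bigr|\le m^{0.6},\qquad\bigl|\#\{y:b_t(y)<\ell\}-mp(t/m)\bigr|\le m^{0.6},$$
and at most $m\exp(-d^{1/4})$ buckets are *atypical*, meaning that $|b_t(y)-t/m|>d^{2/3}$.

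With probability at least $1-1/m$, all times $t\le dm$ are typical. Indeed, $b_t(y)$ is within $t/m^2$ of $\mathrm{Po}(t/m)$ in total variation, and $y$ is atypical with probability at most $2\exp(-d^{1/3}/3)$. Each of the three counts changes by at most 2 when one $Y_i$ changes. The bounded differences inequality and a union bound over $t$ now apply.

Let $\mathcal G$ be the event that the hash array is good and all times $t\le dm$ are typical. Then
$$\Pr(\mathcal G^c)\le e^{-\sqrt{\ln m}}\le\nu .$$

We do not condition on $\mathcal G$ while the algorithm runs. Instead, let $A_t$ be the event that

* at least $t$ fresh probes occur,
* the times $0,\dots,t$ are typical, and
* the first $t$ revealed hash values agree with some good array.

This event is determined at the $t$-th fresh probe, so it does not bias later fresh probes. On $\mathcal G$, it holds for every $t$ that is reached.

A *position* is a moment just before a probe. There are then $n$ stored keys, one homeless key and $t$ revealed values. The position is *regular* if $n$ is admissible and $A_t$ holds. A stale probe leads from a regular position to a regular position.

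At a regular position, $|F(t/m)-F(\lambda_n)|\le m^{-0.4}$. Since $F'=p$, $-p\le p'\le0$ and $p_n\ge m^{-1/4}$, we obtain
$$|t/m-\lambda_n|=O(m^{-0.15}),\qquad\frac{\#\{\text{non-full buckets}\}}m=\bigl(1+O(m^{-0.15})\bigr)p_n.\tag{1}$$

## 4. The frozen digraph

Fix a regular position, and write $\rho=\rho_n$ and $\theta=d^{-1/3}$. Fix also a good array extending the revealed values. From now on $H,W,\psi,\omega,Z$ refer to this array. It is only a deterministic tool for studying the revealed values.

The *frozen digraph* has vertex set $[m]$. For each key $x$ stored in a full bucket $y$, and each revealed non-current choice $(x,i)$, it has an arc $y\to h(x,i)$. All arcs end in full buckets. Put
$$P(y,z)=\frac{\#\{\text{arcs }y\to z\}}D,\qquad q=1-P1 .$$
For a full bucket $y$, the number $q(y)$ is the unrevealed fraction of the $D$ non-current choices of its keys. For a non-full bucket, $q(y)=1$.

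Let $Q$ be obtained from $P$ by deleting all arcs that meet $Z$. Let $w(z)\ge1$ be the supremum of $\prod_i\omega(y_{i-1},y_i)$ over the directed walks of $Q$ ending at $z$, including the trivial walk.

A simple directed path or cycle corresponds to a path or cycle of $H$, since its keys are stored in distinct buckets. The cycles of $Q$ avoid $Z$, so they have weight at most 1 by (G4). Erasing cycles shows that the supremum is attained on a path. Define
$$\tilde Q(y,z)=Q(y,z)\frac{w(y)}{w(z)},\qquad B=Z\cup\{z:w(z)>1\}.$$
Since $w(z)\ge w(y)\omega(y,z)$ along each arc of $Q$,
$$\tilde Q(y,z)\le(1+\gamma)\,\psi(y)P(y,z)\psi(z).\tag{2}$$

**Lemma 5.**

*(a) $\langle w^4,1_B\rangle\le\nu$. In particular, $B$ is negligible.*

*(b) All row and column sums of $\tilde Q$ are at most 3.*

*(c) For every $f\ge0$, we have $\langle f,\tilde Qf\rangle\le0.51\,(\|f\|^2+\bar f^{\,2})$.*

*(d) A negligible set meets at most $\nu m$ arcs. Also $|\langle1_S,(P-\tilde Q)1_{S'}\rangle|\le\nu$ for all $S,S'$.*

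*(e) $\bar q=(1+O(\theta))\rho$. Outside a negligible set, $\tilde Q^{\mathsf T}1=1-\rho+O(\theta)$.*

*Proof.* Part (a) follows from (G1) and (G4). Part (b) follows from (2), since $\psi(z)\deg(z)/D\le2(1+\gamma)$.

(c) Put $g=\psi f$ and $\tilde W(y,z)=\psi(y)W(y,z)\psi(z)$. This matrix is symmetric, obeys the bound (G3), and has row sums at most $1+\gamma$. With $S_a=\{f>a\}$,
$$m\langle g,Wg\rangle=\int_0^\infty\!\!\int_0^\infty\tilde W(S_a,S_b)\,da\,db .$$
Where $b\le\gamma a$, bound the integrand by $(1+\gamma)|S_a|$. Treat the region $a\le\gamma b$ symmetrically, and use (G3) elsewhere. Since $\int a|S_a|\,da=m\|f\|^2/2$, this gives
$$\langle g,Wg\rangle\le(1+\gamma)\bar f^{\,2}+3\gamma\|f\|^2 .$$
Put $s_x=\sum_ig(h(x,i))$. Summing over all $N$ keys,
$$\frac1m\sum_xs_x^2=\langle\deg,g^2\rangle+d(k-1)\langle g,Wg\rangle\le d\Bigl[(1+\gamma)\|f\|^2+(k-1)\bigl((1+\gamma)\bar f^{\,2}+3\gamma\|f\|^2\bigr)\Bigr].$$
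For a stored key $x$, let $g_x$ be the value of $g$ at its current bucket. Then $\sum_xg_x^2\le\ell m\|f\|^2$, and
$$g_x(s_x-g_x)\le\frac{s_x^2}{2k}+\Bigl(\frac k2-1\Bigr)g_x^2 .$$
Therefore
$$\langle g,Pg\rangle\le\frac1{Dm}\sum_{x\text{ stored}}g_x(s_x-g_x)\le\frac{1+4\gamma}2\bigl(\|f\|^2+\bar f^{\,2}\bigr).$$
Now apply (2).

(d) At most $D$ arcs leave each bucket, and at most $(D+\Delta)|Z|$ arcs meet $Z$. By (b), at most $3Dw(z)$ arcs of $Q$ enter $z$. With (a), this gives the first assertion. The matrices $P$ and $\tilde Q$ agree outside the rows and columns indexed by $B$. So the second assertion follows from the first and (b).

(e) Outside the negligible set consisting of $B$ and its out-neighbours, $\tilde Q^{\mathsf T}1$ equals the in-degree divided by $D$. Exactly $(b_t(z)-\ell)^+$ revealed non-current choices point to $z$. By (1), $\rho=1-(t/m-\ell)^+/D\pm\nu$.

Suppose $t/m\le\ell+d^{2/3}$. Then $\rho=1-O(\theta)$, and every bucket that is not atypical has in-degree at most $2d^{2/3}$. By (d), $\bar q=1-O(\theta)$. Both claims follow.

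Suppose $t/m>\ell+d^{2/3}$. Then all non-full buckets are atypical, so $n=(\ell-\nu)m$. There are $t-n$ revealed non-current choices. Each gives an arc unless its key is homeless or lies in a non-full bucket, and there are at most $\nu m$ such exceptions. Hence $\bar q=\rho\pm\nu$. Outside a negligible set, the in-degree of $z$ is $b_t(z)-\ell=t/m-\ell+O(d^{2/3})$. Both claims follow again. ∎

## 5. The frozen walk

The *$P$-chain* starts at a uniform bucket and moves according to $P$. It dies with the probability missing from the current row. Define the *$Q$-chain* in the same way, and let $L^\circ$ be its lifetime, counting the starting state.

**Lemma 6.** *Put $M=\lceil d^2/\rho\rceil$. Both $\mathbb EL^\circ$ and $\mathbb E\min\{L^\circ,M\}$ equal $(1+O(d^{-1/4}))/\rho$. The expected number of visits of the $Q$-chain to a set of density $\sigma$ is $O(\sigma^{1/4}/\rho)$.*

*Proof.* Let $\alpha\in\{0,\rho/d\}$, and put $R=(1-\alpha)Q$, $\tilde R=(1-\alpha)\tilde Q$ and $q_R=1-R1$. By Lemma 5(d) and (e), $\bar q_R=(1+O(\theta))\rho$.

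Consider the chain that moves according to $R$ and restarts uniformly whenever it dies. Let $f/m$ be a stationary distribution, so that $f\ge0$ and $\bar f=1$. Then
$$f=\kappa+R^{\mathsf T}f,\qquad\kappa=\langle f,q_R\rangle\in[0,1].\tag{3}$$
We show that $\kappa=(1+O(d^{-1/4}))\rho$.

*Step 1: a norm bound.* The function $g=f/w$ satisfies $g=\kappa/w+\tilde R^{\mathsf T}g$. Taking the inner product with $g$ and using Lemma 5(c) gives $\|g\|^2\le1+0.51(\|g\|^2+1)$. So $\|g\|\le2$. By Lemma 5(a),
$$\langle|f-g|,1\rangle\le\langle g,w1_B\rangle\le\nu .\tag{4}$$

*Step 2: $g$ is close to 1.* Put $u=g-1$, so that $|\bar u|\le\nu$. By Lemma 5(b) and (e),
$$u=(\kappa-\rho)+\zeta+\tilde R^{\mathsf T}u,\qquad\text{where}\quad\zeta=\Bigl(\frac\kappa w-\kappa\Bigr)+\bigl(\tilde R^{\mathsf T}1-1+\rho\bigr).\tag{5}$$
Here $|\zeta|\le4$ everywhere. There is a negligible set $E\supseteq B$ outside which $\zeta=O(\theta)$ and $\tilde R^{\mathsf T}1\le1+O(\theta)$.

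The entries of $\tilde R$ are nonnegative. Applying Lemma 5(c) to the positive and negative parts of $u$, we get
$$\langle u,\tilde Ru\rangle\le\langle u^+,\tilde Ru^+\rangle+\langle u^-,\tilde Ru^-\rangle\le0.51\Bigl(\|u\|^2+\frac{\langle|u|,1\rangle^2+\bar u^2}2\Bigr)\le0.77\|u\|^2+\nu .$$
The inner product of (5) with $u$ now gives $0.23\|u\|^2\le O(\theta)\|u\|+\nu$. So $\|u\|=O(\theta)$. By Lemma 5(b), $\tilde R$ has operator norm at most 3, and thus (5) also gives $|\kappa-\rho|=O(\theta)$.

*Step 3: relative error.* Since $\rho$ may be much smaller than $\theta$, we need a finer estimate. Choose an absolute constant $K$ such that $\|u\|\le K\theta/2$ and, outside $E$,
$$|\kappa-\rho+\zeta|\le K\theta/2,\qquad\tilde R^{\mathsf T}1\le1+K\theta/2 .$$
For $1\le j\le J:=\lceil10d^{1/12}\rceil+1$, put $a_j=jK\theta$ and $v_j=(|u|-a_j)^+$. Note that $a_J=O(d^{-1/4})\le1$. Substituting $|u|\le a_j+v_j$ into (5) gives
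$$v_{j+1}\le\tilde R^{\mathsf T}v_j+8\cdot1_E .$$
By Chebyshev's inequality the support of $v_j$ has density at most $1/4$, so $\bar v_j^{\,2}\le\|v_j\|^2/4$. As $v_{j+1}\le v_j$, Lemma 5(c) yields
$$\|v_{j+1}\|^2\le\langle v_j,v_{j+1}\rangle\le0.64\|v_j\|^2+\nu,$$
with the same $\nu$ for every $j$. Hence $\|v_J\|\le0.8^{J-1}+\nu\le\rho_*^2+\nu$. Using (4) and $0\le q_R\le1$,
$$|\kappa-\bar q_R|\le\langle|f-1|,q_R\rangle\le a_J\bar q_R+\|v_J\|+\nu=O(d^{-1/4})\rho .$$
This proves the estimate for $\kappa$.

*Step 4: conclusion.* Since $\kappa>0$, iterating (3) shows that $\sum_{i\ge0}(R^{\mathsf T})^i1$ converges. Hence $R^i\to0$, and the sum equals $f/\kappa$. Taking means,
$$\sum_{i\ge0}(1-\alpha)^i\Pr(L^\circ>i)=\frac1\kappa=\frac{1+O(d^{-1/4})}\rho .$$
For $\alpha=0$, the left side is $\mathbb EL^\circ$. For $\alpha=\rho/d$, it is at most $\mathbb E\min\{L^\circ,M\}+de^{-d}/\rho$. This proves the first assertion.

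Finally, with $\alpha=0$, the expected number of visits to a set $S$ of density $\sigma$ is
$$\langle f,1_S\rangle/\kappa\le\|g\|\,\langle w^4,1\rangle^{1/4}\sigma^{1/4}/\kappa=O(\sigma^{1/4}/\rho).\qquad∎$$

**Lemma 7.** *The probability that the $P$-chain visits $Z$ or visits some bucket twice is at most $m^{-0.02}$.*

*Proof.* Obtain the $Q$-chain by stopping the $P$-chain just before it uses an arc meeting $Z$. If the $P$-chain visits $Z$, then either it starts there or the $Q$-chain visits an in-neighbour of $Z$. There are at most $\Delta\sqrt m$ such in-neighbours. By Lemma 6, this has probability at most $m^{-1/8+o(1)}$.

A directed walk corresponds to a non-backtracking walk in $H$, since current and non-current choices alternate along it. Suppose two distinct directed walks of $r$ arcs have the same endpoints. Their union in $H$ then contains a cycle of length at most $2r$, so one of them meets $Z$. It follows that $Q^r(y,z)\le D^{-r}$, and hence
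$$Q^i(y,z)\le D^{-r}\le m^{-0.09}\qquad\text{for all }i\ge r.$$
Also $Q^i(y,y)=0$ for $1\le i<r$. So the $Q$-chain repeats a bucket with probability at most
$$(m^{0.03})^2m^{-0.09}+\Pr(L^\circ>m^{0.03})\le m^{-0.03+o(1)} .\qquad∎$$

## 6. The real walk

The algorithm changes the buckets that it probes. However, at its first probe of a full bucket $y$ after the frozen position, that bucket still has its original contents. The next choice is then uniform among the $D$ non-current choices of those keys. So until a bucket is repeated, the real walk moves according to $P$, and it follows $y$ by a fresh probe with probability $q(y)$.

The next lemma bounds the cost of a repetition.

**Lemma 8.** *From any regular position, the expected number of stale probes before the next fresh probe is at most $m^{0.01}$.*

*Proof.* Stale probes preserve regularity. It therefore suffices to show that, from any regular position, one of the next $\ln m$ probes is fresh with probability at least $m^{-o(1)}$.

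We may condition on the first probe being stale and going to a given full bucket $y$. Let $U_j$ be the set of buckets within directed distance $j$ of $y$ in the frozen digraph. All these buckets are full. For $z\in U_j$, the real walk follows a fixed shortest path to $z$ and then makes a fresh probe with probability at least $D^{-j}q(z)$. These events are disjoint. So one of the next $j+2$ probes is fresh with probability at least
$$\pi_j:=D^{-j}\sum_{z\in U_j}q(z).$$
We find $j=o(\ln m)$ with $\pi_j\ge m^{-o(1)}$.

*Small sets.* Suppose that
$$|U_j|\le m/d^6\qquad\text{and}\qquad\sum_{z\in U_j}q(z)\le|U_j|/2.\tag{6}$$
The number $a$ of arcs starting in $U_j$ is at least $D|U_j|/2$. Let $X$ be the set of keys carrying these arcs, so that $|X|\le a$. The set $X\cup U_{j+1}$ has at most $m/d^4$ vertices. Counting current choices too, it spans at least $|X|+a$ edges of $H$. By (G2),
$$a<\tfrac12|X|+\tfrac32|U_{j+1}|,\qquad\text{and so}\qquad|U_{j+1}|\ge a/3\ge(D/6)|U_j| .$$

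Let $j_1$ be the first index at which (6) fails. Then $|U_{j_1}|\ge(D/6)^{j_1}$. Hence $j_1=o(\ln m)$ and
$$D^{-j_1}|U_{j_1}|\ge6^{-j_1}\ge m^{-o(1)}.\tag{7}$$
If the second condition in (6) fails at $j_1$, we are done. Otherwise $U_{j_1}$ has density greater than $d^{-6}$.

*Large sets.* Put $\eta=\rho_*/d^7$. Suppose that $j\ge j_1$ and that $U=U_j$ satisfies $\langle1_U,q\rangle\le\eta$. Let $V$ be the complement of $U$, and let $\sigma,\tau$ be the densities of $U,V$. Put $\varphi=\langle1_U,\tilde Q1_V\rangle$. By Lemma 5(b), the set $U_{j+1}\setminus U_j$ has density at least $\varphi/3$.

If $\sigma\le0.9$, then Lemma 5(c) and (d) give
$$\varphi\ge\sigma-\eta-\nu-0.51(\sigma+\sigma^2)\ge0.03\sigma .$$
So $U$ grows by a factor of at least $1.01$.

If $\sigma>0.9$, we use $\bar q\le\eta+\tau$. By Lemma 5(e), this forces $\tau\ge\rho_*/2$ and $\rho\le0.11$. Lemma 5(c) and (e) then give
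$$\varphi=\langle1,\tilde Q1_V\rangle-\langle1_V,\tilde Q1_V\rangle\ge0.88\tau-0.51(\tau+\tau^2)\ge0.3\tau .$$
So $V$ loses at least a tenth of its elements.

The first case occurs $O(\ln d)$ times and the second $O(\ln(1/\rho_*))$ times. Thus $\langle1_{U_j},q\rangle>\eta$ for some $j\le j_1+O(d^{1/12})$. For this $j$, inequality (7) and the bound $d\le\ln^2m$ give
$$\pi_j\ge D^{-j}\eta m\ge m^{-o(1)}\,\eta\,D^{-O(d^{1/12})}\ge m^{-o(1)} .\qquad∎$$

An *excursion* is a fresh probe together with the stale probes that immediately follow it. Let $L_{t+1}$ be the length of the excursion that begins with fresh probe number $t+1$.

**Lemma 9.** *Condition on a history leading to a regular position with $n$ stored keys and $t$ revealed values, and on the next probe being fresh. Then*
$$\mathbb E[L_{t+1}1_{A_{t+1}}]\le\frac{1+O(d^{-1/4})}{\rho_n},\qquad\mathbb E\min\{L_{t+1},M\}\ge\frac{1-O(d^{-1/4})}{\rho_n}.$$

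*Proof.* The first bucket is uniform. Couple the excursion with the $P$-chain up to and including the first probe that lands in $Z$ or repeats a bucket. If there is no such probe, then $L_{t+1}=L^\circ$. This includes the case of a non-full starting bucket.

By Lemma 7, such a probe occurs with probability at most $m^{-0.02}$. Its index is a stopping time and is at most $L^\circ+1$. The event $A_{t+1}$ is decided by the first probe. If $A_{t+1}$ holds, then after the exceptional probe either the insertion has ended or the position is regular. Lemma 8 gives
$$\mathbb E[L_{t+1}1_{A_{t+1}}]\le\mathbb EL^\circ+m^{-0.02}(1+m^{0.01}).$$
The coupling also gives
$$\mathbb E\min\{L_{t+1},M\}\ge\mathbb E\min\{L^\circ,M\}-Mm^{-0.02}.$$
Since $M=m^{o(1)}$, Lemma 6 completes the proof. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.** There are at most $dm$ fresh probes in total. So by Lemma 8, almost surely on $\mathcal G$, every insertion with admissible $n$ ends.

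Fix an admissible $n$. Let $I_t$ indicate that $A_t$ holds and that fresh probe number $t+1$ is made during the insertion of key $n+1$. This indicator is determined before the value of that probe is revealed. Put $\Lambda=\sum_tI_t$.

By (1), each probe counted by $\Lambda$ ends the insertion with conditional probability $(1+O(m^{-0.15}))p_n$. At most one such probe does so, and on $\mathcal G$ exactly one does. Hence
$$\mathbb E\Lambda=(1\pm\nu)/p_n .$$
Moreover, $\Lambda$ is stochastically dominated by a geometric variable with success probability $p_n/2$. So $\mathbb E\Lambda^2\le8/p_n^2$.

On $\mathcal G$ we have $T_n=\sum_tI_tL_{t+1}$, and $I_t=1$ implies $A_{t+1}$. Lemma 9 gives
$$\mathbb E[T_n1_{\mathcal G}]\le\sum_t\mathbb E[I_tL_{t+1}1_{A_{t+1}}]\le\frac{1+O(d^{-1/4})}{p_n\rho_n}.$$
In the other direction, Lemma 9 and the Cauchy–Schwarz inequality give
$$\mathbb E[T_n1_{\mathcal G}]\ge\sum_t\mathbb E\bigl[I_t\min\{L_{t+1},M\}\bigr]-M\,\mathbb E[\Lambda1_{\mathcal G^c}]\ge\frac{1-O(d^{-1/4})}{p_n\rho_n}-\frac{3M\sqrt{\Pr(\mathcal G^c)}}{p_n}.$$
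The last term is at most $\nu/p_n$, because $M\le2d^2/\rho_*$. Dividing by $\Pr(\mathcal G)=1-\nu$ proves the theorem. ∎

**Proof of Corollary 2.** For $\ell=1$ we have $F(\lambda)=1-e^{-\lambda}$. So $\lambda_n=\ln(1/\varepsilon)$, $p_n=\varepsilon$ and $\rho_n=(1+O(1/d))(d-\lambda_n)/d$. The hypotheses make $n$ admissible, and Theorem 1 applies. ∎

**Proof of Corollary 3.** Put
$$\Phi(\lambda)=\ell-F(\lambda)=\sum_{j<\ell}\Pr(\mathrm{Po}(\lambda)\le j).$$
Then $\Phi'=-p$ and $p\le\Phi\le\ell p$. Also $\Phi(\lambda_n)=\varepsilon\ell$ and $\Phi(2\ell)=\varepsilon_*\ell$. Thus $\varepsilon\le p_n\le\varepsilon\ell$. Since $|(\ln\Phi)'|\le1$, we have $2\ell-\lambda_n\ge\ln(1+\delta)$. These bounds show that $n$ is admissible, and they give the lower bound.

If $\lambda_n\le3\ell/2$, then $p_n\rho_n\ge\varepsilon/2$. If $\lambda\ge3\ell/2$, each term in the sum defining $\Phi(\lambda)$ is at most $2/3$ of the next, so $\Phi(\lambda)\le3p(\lambda)$. Hence for $\lambda_n>3\ell/2$,
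$$p_n\rho_n\ge\frac{\varepsilon\ell}3\cdot\frac{\ln(1+\delta)}\ell=\frac{\varepsilon\ln(1+\delta)}3 .$$
This proves the upper bound.

Finally, the Chernoff bound gives $\varepsilon_*\le3p(2\ell)/\ell\le(3/\ell)(2/e)^\ell$. So $\ell\ge\ln(1/\varepsilon)/(1-\ln2)$ implies $\delta\ge1$. ∎

**Remark (checking for space first).** Implementations often let a *new* key inspect its choices before it evicts anything. Suppose it inspects them in random order, takes the first non-full bucket, and evicts from the last bucket if all are full. Theorem 1 still holds, with inspections counted as probes.

Indeed, each inspection is a fresh probe, and revealed non-current choices still point to full buckets. The only change is that at most $k-1$ excursions per insertion are forced to have length 1. The upper bound is unaffected, since $\rho_n\le1$. The lower bound loses at most $(\rho_n^{-1}-1)\min\{k,\mathbb E\Lambda\}$. If $\lambda_n\le\ell+d^{2/3}$, then $\rho_n^{-1}-1=O(d^{-1/3})$. Otherwise $p_n$ is negligible. In both cases the loss is $O(d^{-1/4})/(p_n\rho_n)$.
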